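\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\gen}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\title[Optimal width in every genus]{Optimal Width and Rigidity of Bands of Arbitrary Genus under Negative Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp integral inequality relating the boundary mean curvature, the width and the genus of a mean-convex three-dimensional band with $\Ric\ge-2$, and we classify the bands of finite width that attain the resulting bound. This determines the largest possible width for every positive genus, every upper bound on the boundary area and every nonnegative lower bound on the mean curvature. It contains a recent Lipschitz estimate of Cruz in genus one and replaces his higher-genus estimate by the optimal one. For scalar curvature $R\ge-6$ we also find the optimal width, remove the bounded geometry hypothesis from his area rigidity theorem, and obtain a sharp lower bound for the mass of a hyperbolic end of higher genus.
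\end{abstract}
\maketitle

\section{Introduction}

A negative lower curvature bound does not limit the size of a manifold. Together with information on one boundary component and on the topology, however, it can limit how far the manifold extends from that component. The purpose of this paper is to compute this distance exactly in dimension three.

Width estimates for torical bands of positive scalar curvature are due to Gromov \cite{G}. Zhu \cite{Z} treated positive Ricci curvature in dimension three, and Hirsch--Kazaras--Khuri--Zhang \cite{HKKZ} completed the description of his equality case. For torical bands with a negative lower bound, see R\"ade \cite{R} for scalar curvature and Chai--Sun \cite[Appendix B]{CS} for Ricci curvature. Cruz \cite{C} recently brought higher genus into the problem. We work in his setting, including the standing assumption of \cite[Section 2]{C} that the boundary is connected. Throughout, $H$ is the mean curvature for the outward normal.

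\begin{definition}
Let $\gen\ge1$. A \emph{$\gen$-band} is a connected, oriented, noncompact Riemannian three-manifold $(M,g)$, not necessarily complete, such that $\partial M$ is compact and connected with $H\ge0$, and every closed oriented embedded surface homologous to $\partial M$ has a component of genus at least $\gen$. We put
\[
\ell(x)=\sup\{r:\overline B_r(x)\text{ is compact}\}\in(0,\infty],\qquad
\width(M,g)=\min_{\partial M}\ell .
\]
\end{definition}

The function $\ell$ is either identically $\infty$, when $M$ is complete, or $1$-Lipschitz. For a compact band with $\partial_+M$ deleted, $\ell=\dist(\cdot,\partial_+M)$ and the width is the usual one. Let $\mathcal F_M$ be the set of proper smooth functions $\phi:M\to[0,1)$ with $\phi^{-1}(0)=\partial M$. For $x\in\partial M$ we have $\overline B_r(x)\subset\{\phi\le r\Lip\phi\}$, so
\[
\width(M,g)\ge 1/\Lip\phi\qquad\text{for all }\phi\in\mathcal F_M .
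\]
The Ricci curvature estimates of \cite{C} read as follows.

\begin{theorem}[{Cruz \cite[Theorems 1.2 and 1.3]{C}}]\label{cruz}
Let $M$ be a $\gen$-band with $\Ric\ge-2$ and $H\ge\Lambda\coth(\pi/2)$. Suppose that either $\gen=1$ and $\Lambda=2$, or $\gen\ge2$, $0<\Lambda<2$ and $|\partial M|\le 8\pi(\gen-1)/(4-\Lambda^2)$. Then $\Lip\phi\ge2\Lambda/\pi$ for every $\phi\in\mathcal F_M$.
\end{theorem}

Our main result requires neither an area bound nor a positive lower bound for $H$. It is sharp and rigid in every genus.

\begin{theorem}\label{main}
Let $M$ be a $\gen$-band with $\Ric\ge-2$. Then
\begin{equation}\label{ineq-l}
\int_{\partial M}(2\coth2\ell-H)_+\coth\ell\ \ge\ 4\pi(\gen-1).
\end{equation}
In particular, if $0<L<\infty$ and $L\le\width(M,g)$, for instance if $L=1/\Lip\phi$ with $\phi\in\mathcal F_M$, then
\begin{equation}\label{ineq-L}
\int_{\partial M}(2\coth2L-H)_+\ \ge\ 4\pi(\gen-1)\tanh L .
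\end{equation}
Equality holds in \eqref{ineq-L} if and only if $M$ is isometric to $\Sigma\times[0,L)$ with one of the following metrics, where $s=L-t$.
\begin{itemize}
\item[a)] $\gen=1$, $\Sigma=\mathbb R^2/\Gamma$ for a lattice $\Gamma$, and for some $\theta\in[0,1]$,
\[
g=dt^2+\sinh^{1+\theta}\!s\,\cosh^{1-\theta}\!s\,dx^2+\sinh^{1-\theta}\!s\,\cosh^{1+\theta}\!s\,dy^2 .
\]
\item[b)] $\gen\ge2$, $(\Sigma,\gamma)$ is a closed hyperbolic surface of genus $\gen$, and for some $\beta\ge\tanh2L$,
\[
g=dt^2+\sinh s\,(\beta\cosh s-\sinh s)\,\gamma .
\]
\end{itemize}
If equality holds and $L=1/\Lip\phi$, then $\phi=t/L$.
\end{theorem}

Under pointwise hypotheses this gives the exact width, and shows exactly when a width bound exists.

\begin{corollary}\label{cor-width}
Fix $\gen\ge1$, $H_0\ge0$ and $\cA_0>0$, and put $p=4\pi(\gen-1)/\cA_0$. Consider the $\gen$-bands with $\Ric\ge-2$, $H\ge H_0$ and $|\partial M|\le\cA_0$. If $H_0+p>2$, they all satisfy
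\[
\width(M,g)\le L_*:=\operatorname{arcoth}\Bigl(\frac{H_0}2+\sqrt{\frac{H_0^2}4-1+p}\,\Bigr),
\]
so that $\Lip\phi\ge1/L_*$ on $\mathcal F_M$. The bound is attained, and only by metrics listed in Theorem \ref{main}. If $H_0+p\le2$, the class contains complete bands.
\end{corollary}

For $\gen=1$ and $H_0=2\coth(\pi/2)$ we get $L_*=\pi/4$, which is the first case of Theorem \ref{cruz}. In the second case $L_*$ is always strictly smaller than $\pi/(2\Lambda)$. For $\Lambda=\sqrt2$ the two values are about $0.77$ and $1.11$, and as $\Lambda\to0$ the true bound grows only like $\frac12\log(1/\Lambda)$.

The equality statement of \cite[Theorem 1.2]{C} lists only the hyperbolic metric $\theta=1$. It needs to be amended, because every $\theta\in[0,1]$ is extremal. The metrics in a) are the negative curvature counterparts of those in \cite[Main Theorem B]{HKKZ}, and we claim no novelty for the genus-one width bound. To our knowledge, the integral inequality, and the optimal width and rigidity for $\gen\ge2$, are new.

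The method applies to scalar curvature as well. Define a continuous nonincreasing function $\Phi:[0,\infty)\to[0,3]$ by
\[
\Phi\bigl(2(1-x)\sqrt{1+2x}\,\bigr)=3x^2\quad(0\le x\le1),\qquad \Phi=0\ \text{ on }[2,\infty).
\]

\begin{theorem}\label{scalar}
Let $M$ be a $\gen$-band with $\gen\ge2$ and $R\ge-6$.
\begin{itemize}
\item[a)] Suppose that $H\ge H_0\ge0$ and $|\partial M|\le4\pi(\gen-1)/p$, where $p>\Phi(H_0)$. Put $\mu=p^{-3/2}(H_0^2/4-1+p)$. Then
\[
\width(M,g)\le\int_0^{1/\sqrt p}\frac{dr}{\sqrt{r^2-1+\mu/r}} .
\]
A Kottler metric attains this bound. For $0<p\le\Phi(H_0)$ there are complete examples.
\item[b)] If $M$ is complete, then $\int_{\partial M}\Phi(H)\ge4\pi(\gen-1)$. In particular
\[
|\partial M|\ge\frac{4\pi}3(\gen-1).
\]
The area bound is an equality if and only if $M$ is the Riemannian product $\partial M\times[0,\infty)$, where $\partial M$ has genus $\gen$ and Gauss curvature $-3$.
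\end{itemize}
\end{theorem}

The area bound and its equality case were obtained in \cite[Theorem 1.5]{C} assuming bounded geometry and the absence of spherical and toroidal classes in $H_2(M;\mathbb Z)$. Part b) needs no condition at infinity beyond completeness, and restricts only the class $[\partial M]$. The integral form also has the following consequence.

\begin{corollary}\label{mass}
Let $(M^3,g)$ be connected, oriented and complete, without boundary, with $R\ge-6$. Suppose that on one end $(r_0,\infty)\times\Sigma$ we have
\[
g=\frac{dr^2}{r^2-1}+r^2\gamma+\frac{\mathbf m}{r}+E .
\]
Here $(\Sigma,\gamma)$ is a closed hyperbolic surface of genus $\gen$, $\mathbf m$ is a symmetric tensor on $\Sigma$, and $E$ and its covariant derivative are $o(r^{-3})$ with respect to the metric given by the first two terms. If every closed surface homologous to $\Sigma$ has a component of genus at least $\gen$, then
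\[
m:=\frac{3}{4|\Sigma|_\gamma}\int_\Sigma\tr_\gamma\mathbf m\ \ge\ -\frac1{3\sqrt3}.
\]
\end{corollary}

The critical Kottler metric attains this value. For manifolds with an outermost minimal boundary, Lee--Neves \cite[Corollary 1.2]{LN} bounded the \emph{supremum} of the mass aspect $\frac34\tr_\gamma\mathbf m$ by the same constant. Corollary \ref{mass} bounds its average. We do not classify the equality cases of Theorem \ref{scalar} a) or Corollary \ref{mass}.

The proofs in \cite{C} use $\mu$-bubbles, whose area is bounded by $|\partial M|$. That bound ignores the decay of area in the extremal bands. We use instead the level set method of Stern \cite{S}, as developed in \cite{HKK} and applied to bands in \cite{HKKZ}. The new ingredient is the equation we solve. Its nonlinearity is built from the lower envelope of a family of model bands, so that different points can be compared with different models. If only the torical model is used, it reduces to the spacetime harmonic equation of \cite{HKK,HKKZ}. Our treatment of spheres adapts ideas from \cite{BKKS,HKK}, and the splitting argument in Section \ref{sec-scalar} follows \cite{BBN,N}.

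\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec-prelim} introduces the models and the equation. Section \ref{sec-ricci} proves an estimate valid under either curvature bound and deduces Theorem \ref{main} and Corollary \ref{cor-width}. Section \ref{sec-scalar} proves Theorem \ref{scalar} and Corollary \ref{mass}.

\section{The comparison equation}\label{sec-prelim}

We treat the two curvature conditions together by setting
\[
(a,c)=(1,2)\ \text{ if }\Ric\ge-2,\qquad (a,c)=(\tfrac34,1)\ \text{ if }R\ge-6 .
\]
For a surface with unit normal $\nu$, second fundamental form $A$ and Gauss curvature $K$, the Gauss equation gives
\begin{equation}\label{gauss-eq}
|A|^2+\Ric(\nu,\nu)=R-\Ric(\nu,\nu)+H^2-2K=\tfrac12(R+|A|^2+H^2)-K .
\end{equation}
In both cases, therefore,
\begin{equation}\label{gauss}
|A|^2+\Ric(\nu,\nu)\ge a(H^2-4)-cK .
\end{equation}

\subsection{Model bands}
In a model band, the mean curvature $h$ of the leaves and the quantity $\kappa=-cK$ satisfy
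\begin{equation}\label{ode}
h'=a(h^2-4)+\kappa,\qquad \kappa'=h\kappa,\qquad \kappa\ge0 .
\end{equation}
Let $T(\eta,\kappa_0)\in(0,\infty]$ be the forward lifetime of the solution starting at $(\eta,\kappa_0)$. With $h_0(\tau)=2\coth(2a\tau)$ we have $T(h_0(\tau),0)=\tau$.

\begin{lemma}\label{lem-ode}
The function $T$ is continuous and nonincreasing in each variable. Moreover:
\begin{itemize}
\item[a)] If $T<\infty$, then $h\to+\infty$ as $t\to T$. If also $\eta>0$, then $h>0$ throughout and $\kappa$ is nondecreasing.
\item[b)] If $\eta\ge0$ and $\kappa_0>4a$, then $T\le\pi/\bigl(2\sqrt{a(\kappa_0-4a)}\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h+4at$ is nondecreasing, and $\kappa$ stays bounded in finite time if $h$ does. So a finite lifetime forces $h\to+\infty$. The system is cooperative, hence preserves the coordinatewise order, and $T$ is nonincreasing. Lifetimes are always lower semicontinuous. Upper semicontinuity follows from continuous dependence, because the remaining lifetime is at most $\tau$ once $h\ge h_0(\tau)$.

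If $\eta>0$ and $h$ has a first zero, then $\kappa\le4a$ there. Comparison with the equilibrium $(0,4a)$ then gives $T=\infty$. In case b), $h$ stays nonnegative and $h'\ge ah^2+\kappa_0-4a$.
\end{proof}

For $l\in(0,\infty]$ and $\eta\ge0$, define
\[
\cK(l,\eta)=\inf\{\kappa>0:T(\eta,\kappa)<l\}.
\]
By the lemma, $\cK$ is locally bounded, upper semicontinuous, and nonincreasing in each variable.

\subsection{The envelope of the models}
Fix finitely many points $(\eta_j,\kappa_j)$, possibly none, with $\eta_j,\kappa_j>0$ and $T_j=T(\eta_j,\kappa_j)<\infty$. Let $\mathcal O$ be the union of their forward orbits and the ray $\{(h,0):h>2\}$. For $\tau>0$ and $z\ge0$, put
\[
B(\tau,z)=\min\{hz+\kappa:(h,\kappa)\in\mathcal O,\ T(h,\kappa)\le\tau\}.
\]
For $z<0$, put $B(\tau,z)=h_0(\tau)z$. We also define
\begin{equation}\label{G}
G(z,B,h)=\bigl(a(h^2-4)+\kappa\bigr)z+h\kappa,\qquad\text{where }\kappa=B-zh .
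\end{equation}
This is a quadratic polynomial in $h$ with leading coefficient $(a-1)z$, so it is concave in $h$ for $z\ge0$.

\begin{lemma}\label{lem-B}
The function $B$ is locally Lipschitz, and it is concave and nondecreasing in $z$. Moreover:
\begin{itemize}
\item[a)] $B\le h_0(\tau)z$, with equality when $h_0(\tau)z\le\min_j\kappa_j$;
\item[b)] $B(\tau,z)\le\eta_jz+\kappa_j$ when $\tau\ge T_j$ and $z\ge0$;
\item[c)] $B(\tau,z)\ge\underline h(\tau)z$ for $z\ge0$, where $\underline h>0$ and $\underline h(\tau)\to\infty$ as $\tau\to0$;
\item[d)] $|B_\tau|\le G(z,B,B_z)$ almost everywhere in $\{z>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize the $j$-th orbit by the remaining lifetime $s\in(0,T_j]$. Since $h\to\infty$ as $s\to0$, points with small $s$ are beaten by $(h_0(\tau),0)$, locally uniformly in $\tau$. Hence the minimum is attained and is locally Lipschitz. Concavity, monotonicity and a)--c) follow from the definition and Lemma \ref{lem-ode} a).

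For d), let $B$ be differentiable at $(\tau,z)$ with $z>0$, and let $(h,\kappa)$ be a minimizer. The affine function $z'\mapsto hz'+\kappa$ touches $B(\tau,\cdot)$ from above at $z$. So $h=B_z$ and $\kappa=B-zB_z$. Flowing $(h,\kappa)$ by \eqref{ode} for a short time $t>0$ gives $B(\tau-t,z)\le h(t)z+\kappa(t)$, with equality at $t=0$. As $B$ is nonincreasing in $\tau$, we obtain
\[
0\le-B_\tau\le h'z+\kappa'=G(z,B,B_z).\qedhere
\]
\end{proof}

Let $B^\varepsilon$ be the convolution of $B$ with a product of even nonnegative mollifiers of width $\varepsilon$. Restrict $\tau$ to a compact interval in $(0,\infty)$. There are constants $z_0,C>0$, independent of small $\varepsilon$, such that
\begin{equation}\label{moll1}
B^\varepsilon=h_0^\varepsilon(\tau)z\ \ (0\le z\le z_0),\qquad 0\le B^\varepsilon\le Cz,\quad 0\le B^\varepsilon_z\le C\ \ (z\ge0).
\end{equation}
Uniformly for bounded $z\ge0$, as $\varepsilon\to0$,
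\begin{equation}\label{moll2}
B^\varepsilon=B+o(1),\qquad |B^\varepsilon_\tau|\le G(z,B^\varepsilon,B^\varepsilon_z)+o(1).
\end{equation}
For $z\le z_0$, the last inequality follows from $|h_0'|=a(h_0^2-4)$. For $z\ge z_0$, convolve d), freeze the first two arguments of $G$ at a cost $O(\varepsilon)$, and apply Jensen's inequality in the third.

\subsection{Removing the spheres}
We use the geometric sphere theorem of Meeks--Yau \cite[Theorem 7]{MY} in the following form. \emph{A compact orientable Riemannian three-manifold with strictly convex boundary contains in its interior a finite, possibly empty, family of disjoint embedded minimal spheres and projective planes, such that the spheres and the double covers of the projective planes generate $\pi_2$ as a $\pi_1$-module.}

\begin{lemma}\label{lem-cut}
Let $M$ be a $\gen$-band with $H>0$, and let $Y\subset M$ be compact. There is a compact connected manifold $N$, obtained by cutting a domain of $M$ along surfaces, with
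\[
\partial N=\partial M\sqcup\partial_+N\sqcup S_1\sqcup\dots\sqcup S_I,\qquad I\ge0,
\]
and with the following properties.
\begin{itemize}
\item[a)] $\partial_+N$ is nonempty and disjoint from $Y$. Each $S_i$ is a sphere whose mean curvature vanishes at its points in $Y$.
\item[b)] Every embedded sphere in the interior of $N$ bounds, together with some of the $S_i$, a compact connected region disjoint from $\partial M\cup\partial_+N$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a compact connected smooth domain $W$ containing a neighborhood of $Y\cup\partial M$, and write $\partial W=\partial M\sqcup\partial_+W$. Change the metric near $\partial_+W$, away from $Y$, to make $\partial_+W$ strictly convex. Attach to $\partial M$ a thin outer collar with metric $ds^2+e^{2\psi(s)}g_s$, where $ds^2+g_s$ extends $g$ smoothly. We choose $\psi$ nondecreasing, zero near $s=0$, and with large derivative at the outer end. The leaves of the collar then have positive mean curvature and the last one is strictly convex.

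Apply the Meeks--Yau theorem. By the maximum principle, its surfaces miss the closed collar. Cut $W$ along them, let $N$ be the component containing $\partial M$, and restore the metric $g$. Put $\partial_+N=N\cap\partial_+W$. All new boundary components are spheres, since projective planes in $W$ are one-sided. If $\partial_+N$ were empty, $\partial M$ would be homologous to a union of spheres, contrary to $\gen\ge1$. This proves a).

Let $U$ be a tubular neighborhood of the minimal surfaces, and let $P$ be a sphere in the interior of $N$, which we identify with a component of $W\setminus U$. The class $[P]\in H_2(W)$ lies in the image of $H_2(U)$. By Mayer--Vietoris, $P$ is homologous in $N$ to an integer combination of the $S_i$. After the $S_i$ are capped with balls, $P$ is null-homologous. It therefore separates, with all remaining boundary components on one side. This proves b).
\end{proof}

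\subsection{The boundary value problem}
Let $n$ be the outward normal of $N$.

\begin{lemma}\label{lem-pde}
Let $0<\sigma<1$, and let $f(x,v,q)$ be smooth on $N\times[\sigma,1]\times[0,\infty)$ with $|f|\le C_0q$. There is a function $v\in C^{2,\alpha}(N)\cap W^{3,4}(N)$ with values in $[\sigma,1]$ such that
\[
\Delta v=f(x,v,|\nabla v|),\qquad v|_{\partial M}=1,\qquad v|_{\partial_+N}=\sigma,
\]
$v$ equals a constant $c_i$ on each $S_i$, and $\max_{S_i}\partial_nv=0$. It has these further properties.
\begin{itemize}
\item[a)] $|\nabla v|\le Q$, where $Q$ depends only on $N$ and $C_0$.
\item[b)] $\partial_nv>0$ on $\partial M$, and $\partial_nv\le0$ on the rest of $\partial N$.
\item[c)] Almost every $t\in(\sigma,1)$ is a regular value, and $\chi(\{v=t\})\le2-2\gen$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|\Delta v|\le C_0|\nabla v|$ and that $v$ has locally constant boundary values in $[\sigma,1]$. Then $v$ solves $\Delta v=\langle V,\nabla v\rangle$ with $V$ bounded, so the maximum principle and Hopf's lemma apply. In particular $\sigma\le v\le1$. The $W^{2,4}$ estimate and interpolation give $|\nabla v|\le Q(N,C_0)$.

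Let $\Pi:\mathbb R\to[\sigma,1]$ be the nearest point projection. Map $(w,(c_i))\in C^1(N)\times[\sigma,1]^I$ to $(v,(c_i'))$, where
\[
\Delta v=f\bigl(x,\Pi w,\min\{|\nabla w|,Q\}\bigr),\qquad c_i'=\Pi\bigl(c_i-\max_{S_i}\partial_nw\bigr),
\]
and $v$ has the boundary values $1$, $\sigma$ and $c_i$. This map is continuous with relatively compact image, so it has a fixed point by Schauder's theorem. At a fixed point both truncations in $f$ are inactive, by the first paragraph.

If $c_i=\sigma$, Hopf's lemma gives $\partial_nv<0$ on $S_i$, so $c_i'>c_i$. In the same way, $c_i=1$ gives $c_i'<c_i$. Hence $\sigma<c_i<1$ and $\max_{S_i}\partial_nv=0$. Elliptic regularity gives $v\in C^{2,\alpha}$. Then $\Delta v$ is Lipschitz, so $v\in W^{3,4}$, and $v$ is smooth where $\nabla v\ne0$. Item b) follows from Hopf's lemma.

Sard's theorem holds for $W^{3,p}$ functions in dimension three when $p>3$ \cite{D}. Let $t\in(\sigma,1)$ be a regular value different from all $c_i$. Suppose that a component of $\{v=t\}$ is a sphere. On the region given by Lemma \ref{lem-cut} b), $v$ is nonconstant and has a maximum or a minimum different from $t$. By the strong maximum principle it is attained on some $S_i$. Hopf's lemma then gives $\partial_nv\ne0$ on all of $S_i$, a contradiction.

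So $\{v=t\}$ has no spherical component. Together with parallel copies of those $S_i$ for which $c_i>t$, it is homologous to $\partial M$. Hence it has a component of genus at least $\gen$, and c) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-ricci}

\subsection{The integral estimate}

\begin{proposition}\label{key}
Let $M$ be a $\gen$-band with $\Ric\ge-2$ or $R\ge-6$, and let $(a,c)$ be the corresponding constants. Then
\begin{itemize}
\item[a)] $\displaystyle\int_{\partial M}\cK(\ell,H)\ge4\pi c(\gen-1)$;
\item[b)] $H\le h_0(\ell)$ at some point of $\partial M$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove a) in four steps and then indicate the changes for b).

\smallskip\noindent\textbf{Step 1: choice of the models.}
We may assume $H>0$. Indeed, replace $g$ by $(1+C\delta)e^{2\delta\psi}g$, where $\psi$ has compact support and positive outward derivative on $\partial M$. For a suitable $C$ and small $\delta>0$, the curvature bound persists and $H>0$. As $\delta\to0$, inequality a) passes to the limit because $\cK$ is locally bounded and upper semicontinuous.

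By upper semicontinuity again, it suffices to prove $\int_{\partial M}k\ge4\pi c(\gen-1)$ for each continuous function $k>\cK(\ell,H)$. For $x\in\partial M$, choose
\[
0<\eta_x<H(x),\qquad 0<\kappa_x<k(x),\qquad T(\eta_x,\kappa_x)<r_x<\ell(x).
\]
Finitely many points $x_j$ suffice to ensure that every $y\in\partial M$ has an index $j$ with
\begin{equation}\label{cover}
\eta_j<H(y),\qquad\kappa_j<k(y),\qquad T_j<\hat\tau(y),
\end{equation}
where $\hat\tau=\max_j\bigl(r_{x_j}-\dist(x_j,\cdot)\bigr)_+$. This function is $1$-Lipschitz and has compact support. After smoothing, we may assume that $\hat\tau$ is smooth, nonnegative and compactly supported, that $|\nabla\hat\tau|\le1$, and that \eqref{cover} still holds.

Let $B$ be the envelope for the points $(\eta_j,\kappa_j)$. Let $N$ be given by Lemma \ref{lem-cut} with $Y=\operatorname{supp}\hat\tau$. Choose $\tau_0>0$ so small that $\underline h(\tau_0)\ge|H|$ on $\partial N\setminus\partial M$, and put $\tau=\hat\tau+\tau_0$. At each point of $\partial N\setminus\partial M$, either $H=0$ or $\tau=\tau_0$. Lemma \ref{lem-B} and \eqref{cover} give, for all $z\ge0$,
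\begin{equation}\label{bdry}
\begin{aligned}
B(\tau,z)-Hz&\le k&&\text{on }\partial M,\\
B(\tau,z)+Hz&\ge0&&\text{on }\partial N\setminus\partial M .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2: the equation.}
Fix $\sigma\in(0,1)$. Write $q=|\nabla v|$ and $z=q/v$, and set
\[
b=vB^\varepsilon(\tau,z),\qquad h=B^\varepsilon_z(\tau,z),\qquad\kappa=B^\varepsilon(\tau,z)-zh .
\]
As a function of $(v,q)$, $b$ satisfies $b_q=h$, $b_v=\kappa$ and $b=hq+\kappa v$. Let $v$ be the solution given by Lemma \ref{lem-pde} for
\begin{equation}\label{pde}
\Delta v=2ahq+\kappa v=b+(2a-1)hq .
\end{equation}
By \eqref{moll1}, the right side is at most $C_0q$ in absolute value, with $C_0$ independent of $\varepsilon$. Hence $z\le Q/\sigma$, and the errors in \eqref{moll2} tend to zero uniformly on $N$.

\smallskip\noindent\textbf{Step 3: a pointwise inequality.}
On $\{q>0\}$, let $\nu=\nabla v/q$. Let $A$, $H_v=\Div\nu$ and $K$ refer to the level sets, and let $\nabla^\top$ be their gradient. Bochner's formula gives
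\[
\Div(\nabla q-\Delta v\,\nu)=q^{-1}|\nabla^\top q|^2+q\bigl(|A|^2+\Ric(\nu,\nu)\bigr)-H_v\Delta v .
\]
Since $\nu(q)=\Delta v-H_vq$, we also have
\[
\Div(b\nu)=\kappa vH_v+\kappa q+h\Delta v+vB^\varepsilon_\tau\,\nu(\tau).
\]
Put $Z=\nabla q+(b-\Delta v)\nu=\nabla q-(2a-1)h\nabla v$. Adding the two identities and using \eqref{gauss}, \eqref{pde} and $|\nabla\tau|\le1$, we obtain
\begin{align}
\Div Z&\ge-cKq+aq(H_v-h)^2+\bigl(a(h^2-4)+\kappa\bigr)q+h\kappa v-v|B^\varepsilon_\tau|\notag\\
&\ge-cKq+v\bigl(G(z,B^\varepsilon,B^\varepsilon_z)-|B^\varepsilon_\tau|\bigr)\ \ge\ -cKq-o(1).\label{point}
\end{align}

\smallskip\noindent\textbf{Step 4: integration.}
Let $q_\delta=\sqrt{q^2+\delta}\in W^{2,4}(N)$. Almost everywhere,
\[
q_\delta\Delta q_\delta=|\nabla^2v|^2-|\nabla q_\delta|^2+\Ric(\nabla v,\nabla v)+\langle\nabla v,\nabla\Delta v\rangle .
\]
We have $|\nabla q_\delta|\le|\nabla^2v|$, and $\Delta v$ is Lipschitz. So $\Delta q_\delta$ is bounded below uniformly in $\delta$, and it is nonnegative almost everywhere on $\{q=0\}$. On $\partial N$, where $v$ is locally constant, write $v_n=\partial_nv$. Then
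\[
\partial_nq_\delta=\frac{v_n(\Delta v-Hv_n)}{q_\delta}\longrightarrow\sgn(v_n)\Delta v-Hq
\]
boundedly as $\delta\to0$. By \eqref{moll1}, the field $h\nabla v$ is $C^1$, and its divergence vanishes on $\{q=0\}$. The divergence theorem and Fatou's lemma now show that $\Div Z$ is integrable on $\{q>0\}$ and that
\begin{equation}\label{flux}
\int_{\{q>0\}}\Div Z\le\int_{\partial N}\bigl(\sgn(v_n)\,b-Hq\bigr).
\end{equation}
By Lemma \ref{lem-pde} b), the integrand on the right is $B^\varepsilon-Hz$ on $\partial M$ and $-v(B^\varepsilon+Hz)$ elsewhere. By \eqref{bdry}, the right side is at most $\int_{\partial M}k+o(1)$. On the other hand, \eqref{point}, the coarea formula, Gauss--Bonnet and Lemma \ref{lem-pde} c) give
\[
\int_{\{q>0\}}\Div Z\ge-2\pi c\int_\sigma^1\chi(\{v=t\})\,dt-o(1)\ge4\pi c(\gen-1)(1-\sigma)-o(1).
\]
Letting $\varepsilon\to0$ and then $\sigma\to0$ proves a).

\smallskip
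For b), suppose that $H>h_0(\ell)$ everywhere. The construction of Step 1 gives $\hat\tau$ with $H>h_0(\hat\tau)$ on $\partial M$. Use the empty family of points $(\eta_j,\kappa_j)$, so that $B=h_0(\tau)z$. This function is smooth, so no mollification is needed and there are no error terms. Steps 2--4 give
\[
0\le4\pi c(\gen-1)(1-\sigma)\le\int_{\partial M}\bigl(h_0(\tau)-H\bigr)q<0,
\]
a contradiction.
\end{proof}

\subsection{Estimates under Ricci curvature}\label{sub-ricci}
For the rest of this section $(a,c)=(1,2)$. By \eqref{ode}, the function $y=1/\kappa$ satisfies $y'=-hy$ and $y''=4y-1$. Hence $T(\eta,\kappa_0)$ is the first positive zero of
\[
y(t)=\frac{\sinh2t}{2\kappa_0}\,(2\coth2t-\eta)-\frac{\sinh^2t}{2}.
\]
If $l<\infty$ and $\kappa_0>2(2\coth2l-\eta)_+\coth l$, then $y(l)<0$. Therefore
\[
\cK(l,\eta)\le2(2\coth2l-\eta)_+\coth l .
\]
By monotonicity this also holds for $l=\infty$. Proposition \ref{key} a) now gives \eqref{ineq-l}. The integrand of \eqref{ineq-l} is nonincreasing in $\ell$, so \eqref{ineq-L} follows.

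\subsection{Equality case}
We shall move $\partial M$ into $M$ with normal speed $u$. The first variation of its mean curvature is
\begin{equation}\label{jacobi}
\mathcal Lu=\Delta u+\bigl(|A|^2+\Ric(\nu,\nu)\bigr)u .
\end{equation}
Deleting a collar preserves the homological condition in the definition of a $\gen$-band, and it does not decrease $\ell$ at the remaining points.

\begin{lemma}\label{lem-strict}
If $H>2\coth2\ell$ at some point of $\partial M$, then \eqref{ineq-l} is strict.
\end{lemma}

\begin{proof}
Let $w=(2\coth2\ell-H)\coth\ell$ and $J(M)=\int_{\partial M}w_+$. Choose a closed disc $D\subset\partial M$ on which $w<0$, and a smooth function $\psi$ on $\partial M$ whose critical points all lie in the interior of $D$. Given $C_1$, the function $u=e^{\lambda\psi}$ satisfies $\Delta u\ge C_1u$ outside $D$ when $\lambda$ is large.

Let $M_\delta$ be the part of $M$ beyond the normal graph of $\delta u$. At corresponding boundary points,
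\[
H_\delta=H+\delta\mathcal Lu+O(\delta^2),\qquad\ell_\delta\ge\ell-\delta u,\qquad dA_\delta\le(1+O(\delta^2))\,dA ,
\]
where the last inequality uses $H\ge0$. Thus there is a constant $C$, independent of $C_1$, such that for small $\delta$ we have, outside $D$,
\begin{gather*}
2\coth2\ell_\delta-H_\delta\le2\coth2\ell-H-(C_1-C)\delta u,\\
\coth\ell_\delta\le(1+C\delta u)\coth\ell .
\end{gather*}
Fix $C_1$ large. For small $\delta$, $M_\delta$ is then a $\gen$-band with $w_\delta<0$ on $D$ and $(w_\delta)_+\le(w-\delta u)_+$ outside $D$.

If $J(M)=0$, the first displayed inequality shows that $H_\delta>2\coth2\ell_\delta$ everywhere. This contradicts Proposition \ref{key} b). So $J(M)>0$, and then $J(M)>J(M_\delta)\ge4\pi(\gen-1)$ for small $\delta$.
\end{proof}

\begin{proposition}\label{prop-prod}
If equality holds in \eqref{ineq-L}, then $H\le2\coth2L$, and the normal exponential map $\partial M\times[0,L)\to M$ is a diffeomorphism.
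\end{proposition}

\begin{proof}
Equality also holds in \eqref{ineq-l}, and the two integrands agree up to the factor $\coth L$. By Lemma \ref{lem-strict}, $H\le2\coth2\ell$. At a boundary point with $\ell>L$ we would then have
\[
(2\coth2\ell-H)_+\coth\ell<(2\coth2L-H)_+\coth L ,
\]
which is impossible. So $\ell\equiv L$ on $\partial M$.

Fix $x\in\partial M$ and $r<L$. Some $y\in\overline B_r(x)$ has $\ell(y)\le L-r$. Otherwise, finitely many compact balls centered in $\overline B_r(x)$ would cover a ball about $x$ of radius greater than $L$. Since $\ell\ge L-\dist(\cdot,\partial M)$, we get
\[
\dist(y,\partial M)=\dist(y,x)=r,\qquad\ell(y)=L-r .
\]
A shortest path from $x$ to $y$ is therefore the normal geodesic from $x$.

So every normal geodesic minimizes the distance to $\partial M$ on all of $[0,L)$, and $\ell=L-t$ along it. The normal exponential map is thus an injective local diffeomorphism. It is proper because $\ell$ is positive and continuous. Hence it is onto.
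\end{proof}

\subsection{Proof of the Ricci curvature results}

\begin{proof}[Proof of Theorem \ref{main}]
The inequalities were proved in Section \ref{sub-ricci}. Assume equality in \eqref{ineq-L}. By Proposition \ref{prop-prod}, $g=dt^2+g_t$ on $\partial M\times[0,L)$. Let $\cA(t)$ be the area of the leaf $\Sigma_t$, and compute its curvatures with respect to $\nu=-\partial_t$. Then $\cA'=-\int H$ and $\partial_tH=|A|^2+\Ric(\nu,\nu)$. By \eqref{gauss-eq},
\[
\cA''=4\cA-8\pi(\gen-1)-e ,
\]
where
\[
e(t)=8\pi\bigl(\operatorname{genus}(\partial M)-\gen\bigr)+\int_{\Sigma_t}\bigl(R-\Ric(\nu,\nu)+4\bigr)\ge0 .
\]
Let $\bar\cA$ solve the same equation with $e=0$ and the same initial data. Since $H\le2\coth2L$, equality in \eqref{ineq-L} reads
\[
2\coth(2L)\,\cA(0)+\cA'(0)=4\pi(\gen-1)\tanh L .
\]
This says exactly that $\bar\cA(L)=0$. Now
\[
\frac12\int_0^t\sinh\bigl(2(t-r)\bigr)e(r)\,dr=\bar\cA(t)-\cA(t)\le\bar\cA(t)\longrightarrow0\qquad(t\to L).
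\]
Hence $e\equiv0$, $\cA=\bar\cA$, and $\partial M$ has genus $\gen$. The nonnegative tensor $\Ric+2g$ has zero trace on the leaves, so
\[
\Ric=-2g+\rho\,dt^2,\qquad\rho\ge0 .
\]
The contracted Bianchi identity gives $(\partial_t\rho-H\rho)\,dt=\frac12d\rho$. Thus $\rho=\rho(t)$ and $\rho'=2H\rho$. So either $\rho>0$ everywhere or $\rho\equiv0$.

We claim that each leaf has constant principal curvatures. If $\rho>0$, then $H=\rho'/(2\rho)$ depends only on $t$, and so does $|A|^2=\partial_tH+2-\rho$.

If $\rho\equiv0$, the metric is hyperbolic. Let $\lambda_1\ge\lambda_2$ be the principal curvatures of $\partial M$. The area element of $\Sigma_t$ is $\prod_i(\cosh t-\lambda_i\sinh t)$. Both factors are positive for $t<L$, and $\cA(t)\to0$ as $t\to L$. Hence $\lambda_1\equiv\coth L$. Since $H\le\coth L+\tanh L$, we get $\lambda_2\le\tanh L$. So $\partial M$ has no umbilic points and is a torus. Equality in \eqref{ineq-L} then gives $\lambda_2\equiv\tanh L$, and the claim follows.

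By \eqref{gauss-eq}, each leaf also has constant Gauss curvature. If $\gen\ge2$, the leaves carry no line field and are therefore umbilic. Thus $g_t=F\gamma$, with $\gamma$ hyperbolic and $F=\bar\cA/(4\pi(\gen-1))$. In the variable $s=L-t$ we have $F''=4F-2$ and $F(0)=0$. This gives the metric b) with $\beta=F'(0)$. The condition $H\ge0$ on $\partial M$ is $\beta\ge\tanh2L$.

If $\gen=1$, the leaves are flat and $\bar\cA$ is a multiple of $\sinh2s$, so $H=2\coth2s$. The tangential part of the Ricci tensor shows that the shape operator $S$ satisfies $\partial_sS+HS=2\,\mathrm{Id}$. Hence
\[
S=\coth(2s)\,\mathrm{Id}+P/\sinh2s ,
\]
with $P$ trace-free and independent of $s$. By the Codazzi equation, $P$ is divergence-free on the flat torus $\partial M$. It is therefore parallel, with constant eigenvalues $\pm\theta$, where $\theta\ge0$. Integrating $\partial_sg_t=2g_t(S\cdot,\cdot)$ gives the metric a).

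Direct computation shows that the metrics a) and b) satisfy $\Ric=-2g+\rho\,dt^2$ with
\[
\rho=\frac{2(1-\theta^2)}{\sinh^22s}\qquad\text{and}\qquad\rho=\frac{\beta^2}{2F^2},
\]
respectively. In particular $\theta\le1$.

Conversely, these metrics have $\Ric\ge-2$ and width $L$, and they satisfy
\begin{equation}\label{model}
(2\coth2L-H)\,|\partial M|=4\pi(\gen-1)\tanh L .
\end{equation}
They are $\gen$-bands, because any surface homologous to $\Sigma$ has a component that maps to $\Sigma$ with nonzero degree. Finally, let $\Lip\phi=1/L$. Along each normal geodesic, $\phi$ goes from $0$ to $1$ in length $L$, so $\phi=t/L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-width}]
Let $H_0+p>2$. The polynomial $x^2-H_0x+1-p$ is negative at $x=1$, so its larger root exceeds $1$. This root is $\coth L_*$, which means that
\[
2\coth2L_*-H_0=p\tanh L_* .
\]
If $\width(M,g)\ge L_*$, the hypotheses force equality in \eqref{ineq-L} with $L=L_*$. So $M$ is one of the models and has width exactly $L_*$. To see that the bound is attained, choose $\Gamma$ or $\beta$ so that $|\partial M|=\cA_0$. Then $H=H_0$ by \eqref{model}.

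Let $H_0+p\le2$. For $\gen=1$, take a hyperbolic cusp. For $\gen\ge2$, take $dt^2+F\gamma$ on $\Sigma\times[0,\infty)$ with $F=\frac12+(\frac1p-\frac12)e^{-2t}$. This metric has $\Ric=-2g+(2F^2)^{-1}dt^2$, boundary area $\cA_0$, and $H=2-p\ge H_0$.
\end{proof}

In the second case of Theorem \ref{cruz}, $H_0=\Lambda\coth(\pi/2)$ and $2p=4-\Lambda^2$, so $H_0+p>2$. By Section \ref{sub-ricci}, $L_*=T(H_0,2p)$. Along this solution $\kappa$ increases strictly, so $h'>h^2-\Lambda^2$ for $t>0$. This gives $L_*<\pi/(2\Lambda)$, as stated in the introduction.

\section{Scalar curvature and the complete case}\label{sec-scalar}

Now $(a,c)=(\frac34,1)$. For $\kappa>0$, the system \eqref{ode} has the first integral
\[
\mu=\kappa^{-3/2}\bigl(h^2/4-1+\kappa\bigr).
\]
Put $r=\kappa^{-1/2}$. By \eqref{gauss-eq}, the Kottler metric $dt^2+r(t)^2\gamma$ has $R=-6$, and its leaves have mean curvature $h$. Let $\mu_*=2/(3\sqrt3)$. For $\kappa=3x^2$ we have
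\begin{equation}\label{crit}
1-\kappa+\mu_*\kappa^{3/2}=(1-x)^2(1+2x).
\end{equation}
So the graph $\kappa=\Phi(h)$, $0\le h<2$, lies in the level set $\mu=\mu_*$. It consists of the equilibrium $(0,3)$ and an orbit converging to it. The corresponding Kottler bands are complete and satisfy $\int_{\partial M}\Phi(H)=4\pi(\gen-1)$.

\begin{lemma}\label{lem-Phi}
If $\eta\ge0$ and $\kappa_0>\Phi(\eta)$, then $T(\eta,\kappa_0)<\infty$. Consequently $\cK(\infty,\eta)\le\Phi(\eta)$.
\end{lemma}

\begin{proof}
For $\kappa_0>3$ this is Lemma \ref{lem-ode} b). If $\Phi(\eta)<\kappa_0\le3$, then \eqref{crit} gives $\eta>0$ and $\mu>\mu_*$. Along the solution, $h^2/4\ge(\mu-\mu_*)\kappa^{3/2}$. Hence $h$ never vanishes, $\kappa$ increases, and $h$ is bounded below by a positive constant. If the solution existed for all time, $\kappa$ would eventually exceed $3$, contradicting Lemma \ref{lem-ode} b).
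\end{proof}

\subsection{Proof of Theorem \ref{scalar}}
For a), the lifetime $T(H_0,p)$ is finite by Lemma \ref{lem-Phi}. Suppose that the width is larger. By continuity, $T(H_0,\kappa)<\width(M,g)$ for some $\kappa\in(0,p)$. Then $\cK(\ell,H)\le\kappa$ on $\partial M$, and
\[
\int_{\partial M}\cK(\ell,H)\le\kappa\,|\partial M|<4\pi(\gen-1).
\]
This contradicts Proposition \ref{key}. Along the solution we have $r'=-\sqrt{r^2-1+\mu/r}$, and $h\to\infty$ exactly when $r\to0$. So $T(H_0,p)$ is the stated integral, and the Kottler band attains it. If $p\le\Phi(H_0)$, the point of the graph of $\Phi$ with $\kappa=p$ has $h\ge H_0$, and it gives a complete example.

The inequalities in b) follow from Proposition \ref{key}, Lemma \ref{lem-Phi} and $\Phi\le3$. The stated product clearly attains the area bound. It remains to prove the converse.

\begin{proposition}
Let $M$ be a complete $\gen$-band with $\gen\ge2$, $R\ge-6$ and $3|\partial M|=4\pi(\gen-1)$. Then $M$ is the Riemannian product $\partial M\times[0,\infty)$, and $\partial M$ has genus $\gen$ and $K=-3$.
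\end{proposition}

\begin{proof}
Since $\Phi(\eta)<3$ for $\eta>0$, we have $H\equiv0$. By \eqref{gauss} and Gauss--Bonnet,
\[
\int_{\partial M}\bigl(|A|^2+\Ric(\nu,\nu)\bigr)\ge4\pi(\gen-1)-3|\partial M|=0 .
\]
So the largest eigenvalue of the operator $\mathcal L$ in \eqref{jacobi} is nonnegative. If it were positive, moving $\partial M$ inward by the positive eigenfunction would give a complete $\gen$-band with $H>0$ and smaller boundary area. This is impossible. So the eigenvalue is zero, the constants are eigenfunctions, and all the inequalities used are equalities. Thus $\mathcal L=\Delta$, $A=0$, $K=-3$, and the genus is $\gen$.

As in \cite{BBN,N}, the implicit function theorem gives a foliation $\Sigma_t$, $0\le t<\delta$, of a collar of $\Sigma_0=\partial M$. Its leaves have constant mean curvature $H(t)$ and lapse $u>0$. Divide $H'=\mathcal Lu$ by $u$ and integrate to get
\[
H'(t)\int_{\Sigma_t}\frac1u\ \ge\ 3\bigl(|\Sigma_0|-|\Sigma_t|\bigr)=3\int_0^tH(t')\Bigl(\int_{\Sigma_{t'}}u\Bigr)dt' .
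\]
Since $H(0)=0$, the negative part $H_-$ satisfies $\sup_{[0,t]}H_-\le Ct^2\sup_{[0,t]}H_-$. Hence $H(t)\ge0$ and $|\Sigma_t|\le|\Sigma_0|$ for small $t$.

The part of $M$ beyond $\Sigma_t$ is then a complete $\gen$-band, so it also attains the area bound. By the first paragraph, $\Sigma_t$ is totally geodesic and $\Delta u=\mathcal Lu=0$. So $u$ is constant on each leaf, and the collar is a Riemannian product.

Suppose that the maximal product collar $\partial M\times[0,t_1)$ has $t_1<\infty$. By completeness it extends to an isometric immersion of $\partial M\times[0,t_1]$. If two points of the last leaf have the same image, the two sheets meet with opposite normals. Being totally geodesic, they coincide locally. The set of such points is thus open and closed in the last leaf.

If this set is the whole leaf, the image of $\partial M\times[0,t_1]$ is open and compact, which is impossible because $M$ is connected and noncompact. So the last leaf is embedded, and the local argument extends the collar. This contradiction shows that $t_1=\infty$. The collar is then open and closed, so it is all of $M$.
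\end{proof}

\subsection{Proof of Corollary \ref{mass}}
The class of $\Sigma$ is nonzero, so the part of $M$ inside $\Sigma_r=\{r\}\times\Sigma$ is noncompact. For large $r$ it is a complete $\gen$-band. On $\Sigma_r$,
\[
1-\frac{H^2}4=\frac1{r^2}+\frac{3\tr_\gamma\mathbf m}{2r^3}+o(r^{-3}),\qquad dA=r^2\bigl(1+O(r^{-3})\bigr)dA_\gamma .
\]
By \eqref{crit}, $\Phi(H)-\mu_*\Phi(H)^{3/2}=1-H^2/4$. Therefore
\[
\Phi(H)=\frac1{r^2}+\frac{\frac32\tr_\gamma\mathbf m+\mu_*}{r^3}+o(r^{-3}).
\]
Theorem \ref{scalar} b) gives
\[
4\pi(\gen-1)\le\int_{\Sigma_r}\Phi(H)=4\pi(\gen-1)\Bigl(1+\frac{2m+\mu_*}{r}+o(r^{-1})\Bigr).
\]
Letting $r\to\infty$, we conclude that $m\ge-\mu_*/2=-1/(3\sqrt3)$.\qed

\end{document}
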